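\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dist}{{\bf d}_1}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Mean field games with control on the acceleration:\\ a direct proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider first order mean field games in which each agent chooses its acceleration. Achdou, Mannucci, Marchi and Tchou proved that the associated system of PDEs has a weak solution whose density is bounded and is transported by the optimal flow. Their argument goes through a viscous approximation, stochastic control and the superposition principle.

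We give a short proof that uses none of these tools and involves no approximation of the system. It rests on one observation: the optimal flow at time $t$ has a Lipschitz inverse for the norm $(|x|^2+t^2|v|^2)^{1/2}$, with a constant independent of $t$. The bound on the density follows by comparing volumes, and Schauder's theorem concludes.
\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria in a continuum of identical agents. This note concerns the deterministic model in which the state of an agent is a pair $z=(x,v)\in\R^{N}\times\R^N$, made of a position and a velocity, and the control is the acceleration. Given the distribution of states $m(s)$, an agent chooses a path $\xi$ with prescribed initial position and velocity so as to minimize
\[
\int_t^T\Big(\tfrac12|\xi''|^2+\tfrac12|\xi'|^2+l(\xi,\xi')+F[m(s)](\xi,\xi')\Big)ds+G[m(T)](\xi(T),\xi'(T)).
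\]
Equilibria are described by the system
\begin{equation}\label{MFG}
\left\{
\begin{array}{rll}
(i)&-\partial_tu-v\cdot D_xu+\frac12|D_vu|^2=\frac12|v|^2+l+F[m(t)]&\text{in }\R^{2N}\times(0,T),\\[2pt]
(ii)&\partial_tm+v\cdot D_xm-\diver_v(m\,D_vu)=0&\text{in }\R^{2N}\times(0,T),\\[2pt]
(iii)&m(0)=m_0,\quad u(\cdot,T)=G[m(T)]&\text{on }\R^{2N}.
\end{array}\right.
\end{equation}
The main theorem of Achdou, Mannucci, Marchi and Tchou \cite[Theorem 2.1]{AMMT} states that \eqref{MFG} has a weak solution with $m$ bounded, and that $m$ is the image of $m_0$ by the optimal flow.

The delicate point is the bound on $m$. When agents control their velocity, the semi-concavity of $u$ implies that the optimal flow has a Lipschitz inverse, and the bound follows; this is the argument of Lions presented in \cite[Section 4]{C}. As noted in \cite{AMMT}, semi-concavity no longer suffices for \eqref{MFG}, whose drift involves only the partial gradient $D_vu$. The bound is therefore proved there for a viscous system, with the help of stochastic control and parabolic regularity. The vanishing viscosity limit is then identified by the superposition principle \cite[Theorem 8.2.1]{AGS} and an optimal synthesis based on nonsmooth analysis.

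Another approach constructs equilibria as measures on paths by Kakutani's theorem; see Cannarsa and Mendico \cite{CM} for linear dynamics, and \cite{GS} for control-affine dynamics. The bound on the density then needs a separate argument. For controlled velocities, Fischer and Silva \cite{FS} obtain it by mollifying the drift; the limit is identified through a uniqueness theorem for the continuity equation, which again comes from the superposition principle \cite{CH}.

We show that the argument by the inverse flow can be restored. For $t>0$, set
\begin{equation}\label{norm}
|(x,v)|_t:=\big(|x|^2+t^2|v|^2\big)^{1/2}.
\end{equation}
We prove that any two optimal trajectories $\gamma_1,\gamma_2$ issued at time $0$ satisfy
\begin{equation}\label{key}
|\gamma_1(0)-\gamma_2(0)|_t\le K\,|\gamma_1(t)-\gamma_2(t)|_t\qquad\text{for all }t\in(0,T],
\end{equation}
with $K$ independent of $t$. The norm degenerates as $t\to0$, but it is the same on both sides, so that $\|m(t)\|_\infty\le K^{2N}\|m_0\|_\infty$. The ingredient that complements semi-concavity is controllability: by adding a cubic polynomial to an optimal path, one sees that $u$ is also touched from \emph{below} by a paraboloid at each point that the path reaches.

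With \eqref{key} at hand, $m$ can simply be defined as the image of $m_0$, and the fixed point argument needs neither a regularization nor a uniqueness theorem for a PDE. Besides elementary analysis, the proof uses only the theorems of Rademacher and Schauder, and the fact that a $K$-Lipschitz map from a subset of $\R^d$ into $\R^d$ multiplies outer Lebesgue measure by at most $K^d$ \cite[Sections 2.2 and 2.4]{EG}.

Several of the ideas are borrowed. The overall scheme is that of \cite{C}. The facts in Section~\ref{sec:OC} are classical \cite{CS} and have counterparts in \cite{AMMT,CM}; we prove them in full. Deducing a Lipschitz bound on the costate from paraboloids on both sides is Fathi's approach \cite{F} to Mather's graph theorem \cite{M}, and estimates of this kind give the absolute continuity of displacement interpolations for Tonelli Lagrangians \cite{BB,FF}. In optimal transport, a non-crossing property for the pure acceleration cost is proved in \cite[Proposition 2.6]{BMQ}, and density estimates for linear quadratic costs in \cite{RS}. The weight in \eqref{norm} is the usual kinetic scaling. What we add is the uniform estimate \eqref{key} for nonconvex costs and arbitrary horizon, which we have not found in the literature, and the proof that it makes possible.

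Section~\ref{sec:ass} contains the assumptions and the statement. Section~\ref{sec:OC} deals with the control problem of one agent. In Section~\ref{sec:CE} we prove \eqref{key} and solve the continuity equation, and Section~\ref{sec:proof} contains the fixed point argument. The Appendix, on which the main proof does not depend, extends the representation of $m$ to all solutions with quadratic growth.

\section{Assumptions and main result}\label{sec:ass}

Let $\cP_1$ be the set of Borel probability measures on $\R^{2N}$ with a finite first moment, with the Kantorovich distance $\dist$. We write $D=(D_x,D_v)$ and $\|\phi\|_{C^2}=\sup(|\phi|+|D\phi|+|D^2\phi|)$. The outer Lebesgue measure of a set $E$ is $|E|$, and an absolutely continuous measure is identified with its density.

\paragraph{Assumptions (H)}
\begin{itemize}
\item[(H1)] $F$ and $G$ are continuous from $\cP_1\times\R^{2N}$ to $\R$.
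\item[(H2)] The functions $l$, $F[m]$ and $G[m]$ are of class $C^2$, and there is a constant $M$ such that $\|l\|_{C^2}+\|F[m]\|_{C^2}+\|G[m]\|_{C^2}\le M$ for all $m\in\cP_1$.
\item[(H3)] $m_0\in\cP_1$ has a bounded density with compact support.
\end{itemize}
These follow from the assumptions of \cite{AMMT}, where in addition $m\mapsto F[m]$ is Lipschitz continuous and $m_0$ is H\"older continuous. The notion of solution is the same as in \cite{AMMT}.

\begin{definition}\label{def:sol}
A solution of \eqref{MFG} is a pair $(u,m)$ satisfying \eqref{MFG}-(iii) and such that:
\begin{itemize}
\item[1)] $u\in W^{1,\infty}_{\rm loc}(\R^{2N}\times[0,T])$, $m\in C([0,T];\cP_1)$, and each $m(t)$ has a density, bounded uniformly in $t$;
\item[2)] \eqref{MFG}-(i) holds in the viscosity sense;
\item[3)] \eqref{MFG}-(ii) holds in the sense of distributions.
\end{itemize}
\end{definition}

The flow associated with $u$ is given by
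\begin{equation}\label{flow}
\xi'(s)=\eta(s),\qquad \eta'(s)=-D_vu(\xi(s),\eta(s),s),\qquad (\xi(0),\eta(0))=z.
\end{equation}
A solution of \eqref{flow} is an absolutely continuous curve $(\xi,\eta)$ on $[0,T]$ starting at $z$ such that, for a.e.\ $s$, the function $u(\xi(s),\cdot,s)$ is differentiable at $\eta(s)$ and both equations hold.

\begin{theorem}\label{thm:main}
Assume {\rm(H)}. Then:
\begin{enumerate}
\item System \eqref{MFG} has a solution $(u,m)$ in the sense of Definition~\ref{def:sol}.
\item For a.e.\ $z\in\R^{2N}$, problem \eqref{flow} has exactly one solution $\gamma_z$, and for every $t\in[0,T]$ the measure $m(t)$ is the image of $m_0$ by $z\mapsto\gamma_z(t)$.
\end{enumerate}
\end{theorem}

\section{The optimal control problem}\label{sec:OC}

In Sections \ref{sec:OC} and \ref{sec:CE} the coupling is frozen. We fix a continuous function $\ell$ on $\R^{2N}\times[0,T]$ and a function $g$ on $\R^{2N}$, both of class $C^2$ in $z$, with
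\begin{equation}\label{data}
\|\ell(\cdot,t)\|_{C^2}\le M\quad\text{for all }t,\qquad\|g\|_{C^2}\le M,
\end{equation}
and we put $f(z,t):=\frac12|v|^2+\ell(z,t)$. The letter $C$ denotes constants that depend only on $M$, $T$ and $N$. In particular, $Df(\cdot,t)$ and $Dg$ are $C$-Lipschitz.

A \emph{trajectory} on $[a,b]$ is a curve $\gamma=(\xi,\eta)$ with $\xi\in H^2(a,b;\R^N)$ and $\eta=\xi'$; its \emph{control} is $\alpha=\xi''$. Set
\[
I_a^b(\gamma):=\int_a^b\Big(\tfrac12|\alpha(s)|^2+f(\gamma(s),s)\Big)ds,\qquad
J_t(\gamma):=I_t^T(\gamma)+g(\gamma(T)),\qquad
u(z,t):=\inf_{\gamma(t)=z}J_t(\gamma),
\]
so that $u(\cdot,T)=g$. A minimizer is said to be \emph{optimal from} $(z,t)$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[i)] {\rm(Existence.)} There is an optimal trajectory from every $(z,t)$, and the control of any such trajectory satisfies $\|\alpha\|_{L^2}\le C(1+|v|)$.
\item[ii)] {\rm(Dynamic programming.)} If $\gamma$ is a trajectory with $\gamma(t)=z$ and $t\le s\le T$, then
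\begin{equation}\label{DPP}
u(z,t)\le I_t^s(\gamma)+u(\gamma(s),s).
\end{equation}
If $\gamma$ is optimal, then equality holds and $\gamma|_{[s,T]}$ is optimal from $(\gamma(s),s)$.
\item[iii)] {\rm(Stability.)} Let $(\ell_n,g_n)$ satisfy \eqref{data} and converge pointwise to $(\ell,g)$, let $z_n\to z$, and let $\gamma_n$ be optimal from $(z_n,0)$ for $(\ell_n,g_n)$. If $\gamma$ is the only optimal trajectory from $(z,0)$ for $(\ell,g)$, then $\gamma_n\to\gamma$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
i) The zero control costs at most $C(1+|v|^2)$, while $J_t\ge\frac12\|\alpha\|_{L^2}^2-C$. This gives the bound. It also shows that, along a subsequence of a minimizing sequence, the controls converge weakly in $L^2$ and the trajectories uniformly. The limit is optimal by lower semicontinuity.

ii) Continuing $\gamma|_{[t,s]}$ by an optimal trajectory gives \eqref{DPP}. If $\gamma$ is optimal, then $u(z,t)=I_t^s(\gamma)+J_s(\gamma)$, and \eqref{DPP} forces $J_s(\gamma)=u(\gamma(s),s)$.

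iii) By i), every subsequence has a further subsequence along which $\gamma_n$ converges uniformly to a trajectory $\bar\gamma$, the controls converging weakly. Let $J^n_0$ be the cost for $(\ell_n,g_n)$, and let $\hat\gamma_n$ start from $z_n$ with the control of $\gamma$. Since $\ell_n(\cdot,s)$ and $g_n$ are uniformly bounded and uniformly Lipschitz,
\[
J_0(\bar\gamma)\le\liminf J_0^n(\gamma_n)\le\lim J_0^n(\hat\gamma_n)=J_0(\gamma).
\]
Hence $\bar\gamma=\gamma$.
\end{proof}

The \emph{costate} $p=(p_x,p_v)$ of a trajectory $\gamma$ on $[t,T]$ is defined by
\begin{equation}\label{costate}
p_x'=-D_xf(\gamma,s),\qquad p_v'=-p_x-D_vf(\gamma,s),\qquad p(T)=Dg(\gamma(T)).
\end{equation}
If $\zeta=(y,y')$ is a trajectory on $[a,b]\subset[t,T]$, then $(p\cdot\zeta)'=p_v\cdot y''-Df(\gamma,s)\cdot\zeta$. Taylor's formula for $f$ therefore yields
\begin{equation}\label{expand}
\begin{gathered}
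I_a^b(\gamma+\zeta)-I_a^b(\gamma)=p(a)\cdot\zeta(a)-p(b)\cdot\zeta(b)+\int_a^b(\alpha+p_v)\cdot y''\,ds+\rho,\\
|\rho|\le C\int_a^b\big(|\zeta|^2+|y''|^2\big)ds.
\end{gathered}
\end{equation}
We shall apply this identity to three choices of $\zeta$: two in the next lemma and one in Lemma~\ref{lem:twosided}.

\begin{lemma}\label{lem:costate}
Let $\gamma=(\xi,\eta)$ be optimal from $(z,t)$, with $t<T$ and costate $p$. Then $\gamma$ is of class $C^1$, and on $[t,T]$
\begin{equation}\label{EL}
\xi'=\eta,\qquad\eta'=-p_v,\qquad|\gamma'|+|p|\le C(1+|v|).
\end{equation}
Moreover, for all $s\in[t,T]$ and $h\in\R^{2N}$,
\begin{equation}\label{upper}
u(\gamma(s)+h,s)\le u(\gamma(s),s)+p(s)\cdot h+C|h|^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $[a,b]=[s,T]$ in \eqref{expand} and add the Taylor expansion of $g$. The terms $p(T)\cdot\zeta(T)$ cancel, and
\[
\Big|J_s(\gamma+\zeta)-J_s(\gamma)-p(s)\cdot\zeta(s)-\int_s^T(\alpha+p_v)\cdot y''\,dr\Big|\le C\big(\|\zeta\|_\infty^2+\|y''\|_{L^2}^2\big).
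\]
First let $s=t$, $\zeta(t)=0$ and $y''=-\varepsilon(\alpha+p_v)$. Optimality gives $\alpha=-p_v$ as $\varepsilon\to0^+$, so $\gamma$ is $C^1$. The bound in \eqref{EL} follows from \eqref{costate}, since $|D_xf|\le C$, $|D_vf(\gamma,s)|\le C+|\eta|$, and $|\eta|\le C(1+|v|)$ by Lemma~\ref{lem:basic}-i).

Next let $\zeta(s)=h$ and $y''=0$. Since $u(\gamma(s)+h,s)\le J_s(\gamma+\zeta)$ and $u(\gamma(s),s)=J_s(\gamma)$, we obtain \eqref{upper}.
\end{proof}

\begin{proposition}\label{prop:HJ}
The function $u$ is locally Lipschitz on $\R^{2N}\times[0,T]$, satisfies $|D_vu|\le C(1+|v|)$ wherever $D_vu$ exists, and is a viscosity solution of
\begin{equation}\label{HJ}
-\partial_tu-v\cdot D_xu+\tfrac12|D_vu|^2=f\quad\text{in }\R^{2N}\times(0,T),\qquad u(\cdot,T)=g.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{EL} and \eqref{upper} to optimal trajectories from $(z,t)$ and from $(z+h,t)$. This gives $|u(z+h,t)-u(z,t)|\le C(1+|v|+|h|)|h|$, which is also clear for $t=T$. If $t<s$ and $\gamma$ is optimal from $(z,t)$, then by Lemma~\ref{lem:basic}-ii) and \eqref{EL},
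\[
|u(z,t)-u(z,s)|\le|I_t^s(\gamma)|+|u(\gamma(s),s)-u(z,s)|\le C(1+|v|^2)(s-t).
\]

Let $\phi$ be a $C^1$ function equal to $u$ at $(z,t)$, with $0<t<T$. Along a trajectory from $(z,t)$ with continuous control, the right derivative of $s\mapsto I_t^s(\gamma)+\phi(\gamma(s),s)$ at $t$ is
\[
\partial_t\phi+v\cdot D_x\phi-\tfrac12|D_v\phi|^2+f+\tfrac12|\alpha(t)+D_v\phi|^2,
\]
where $\phi$ and $f$ are evaluated at $(z,t)$. If $\phi\ge u$ near $(z,t)$, this is nonnegative by \eqref{DPP}, and the constant control $-D_v\phi(z,t)$ gives the subsolution inequality. If $\phi\le u$ near $(z,t)$, it is nonpositive for an optimal trajectory, which gives the supersolution inequality.
\end{proof}

Let $\Omega$ be the Borel set of points at which $u(\cdot,0)$ is differentiable. By Rademacher's theorem, $|\R^{2N}\setminus\Omega|=0$.

\begin{lemma}[optimal synthesis]\label{lem:synth}
\begin{itemize}
\item[i)] For $z\in\Omega$ there is exactly one optimal trajectory $\gamma_z$ from $(z,0)$. The map $z\mapsto\gamma_z$ is continuous from $\Omega$ to $C([0,T];\R^{2N})$.
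\item[ii)] Every solution of \eqref{flow} is optimal from $(z,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{upper}, the costate of any optimal trajectory satisfies $p(0)=Du(z,0)$. The differential system for $(\gamma,p)$ given by \eqref{costate} and \eqref{EL} is Lipschitz in the unknowns, so its solution is determined by $(z,p(0))$. Continuity follows from Lemma~\ref{lem:basic}-iii).

ii) Let $\gamma=(\xi,\eta)$ solve \eqref{flow}. It is bounded, hence Lipschitz by the bound on $D_vu$, and so is $s\mapsto u(\gamma(s),s)$. Fix $s<T$ at which this function is differentiable and the equations in \eqref{flow} hold. Let $\tilde\gamma$ be optimal from $(\gamma(s),s)$, with costate $\tilde p$. Taking $h=(0,h_v)$ in \eqref{upper} gives $\tilde p_v(s)=D_vu(\gamma(s),s)$. Thus $\tilde\gamma'(s)=\gamma'(s)$, and $|\gamma(s+\varepsilon)-\tilde\gamma(s+\varepsilon)|=o(\varepsilon)$ as $\varepsilon\to0^+$. Since $u$ is locally Lipschitz and $\tilde\gamma$ gives equality in \eqref{DPP},
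\[
u(\gamma(s+\varepsilon),s+\varepsilon)-u(\gamma(s),s)=-I_s^{s+\varepsilon}(\tilde\gamma)+o(\varepsilon)
=-\varepsilon\big(\tfrac12|\eta'(s)|^2+f(\gamma(s),s)\big)+o(\varepsilon).
\]
This identifies the derivative of $u(\gamma(s),s)$ for a.e.\ $s$. Integrating over $[0,T]$, we get $u(z,0)=J_0(\gamma)$.
\end{proof}

\section{The continuity equation}\label{sec:CE}

We keep the notation of Section~\ref{sec:OC}. For $z\in\Omega$ put $\Phi_t(z):=\gamma_z(t)$, and let $m(t):=\Phi_t\#m_0$ be the image of $m_0$ by $\Phi_t$.

\begin{theorem}\label{thm:CE}
For $z\in\Omega$, the curve $\gamma_z$ is the only solution of \eqref{flow}. The curve $m$ solves \eqref{MFG}-(ii) in the sense of distributions, $m(0)=m_0$, and for all $s,t\in[0,T]$
\begin{equation}\label{mbounds}
\|m(t)\|_\infty\le K^{2N}\|m_0\|_\infty,\qquad\supp m(t)\subset\overline B_R,\qquad\dist(m(s),m(t))\le R|s-t|.
\end{equation}
Here $K\ge1$ depends only on $M,T,N$, and $R$ only on $M,T,N$ and $\supp m_0$.
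\end{theorem}

We first establish \eqref{key}, and then deduce the theorem.

\subsection{The inverse of the optimal flow}

\begin{lemma}\label{lem:twosided}
Let $\gamma$ be optimal from $(z,0)$, with costate $p$. For all $t\in(0,T]$ and $h\in\R^{2N}$,
\begin{equation}\label{twosided}
\big|u(\gamma(t)+h,t)-u(\gamma(t),t)-p(t)\cdot h\big|\le Ct^{-3}|h|_t^2.
\end{equation}
In particular, $u(\cdot,t)$ is differentiable at $\gamma(t)$, with gradient $p(t)$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{upper}, because $|h|^2\le Ct^{-3}|h|_t^2$ for $t\le T$. For the lower bound, write $h=(h_x,h_v)$ and consider on $[0,t]$ the cubic
\[
y(s)=\theta^2(3-2\theta)\,h_x+\theta^2(\theta-1)\,t\,h_v,\qquad\theta=s/t.
\]
The trajectory $\zeta=(y,y')$ satisfies $\zeta(0)=0$ and $\zeta(t)=h$, and $|y^{(k)}|\le Ct^{-k}|h|_t$ for $k=0,1,2$. Apply \eqref{DPP} to $\gamma+\zeta$ and, with equality, to $\gamma$. By \eqref{expand} and $\alpha+p_v=0$,
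\[
u(\gamma(t)+h,t)-u(\gamma(t),t)\ge I_0^t(\gamma)-I_0^t(\gamma+\zeta)\ge p(t)\cdot h-Ct^{-3}|h|_t^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
There is $K\ge1$, depending only on $M,T,N$, such that \eqref{key} holds for any two optimal trajectories $\gamma_1,\gamma_2$ issued at time $0$.
\end{proposition}

\begin{proof}
Fix $t\in(0,T]$. Let $p_1,p_2$ be the costates, and put $\delta=\gamma_1-\gamma_2$, $q=p_1-p_2$ and
\[
W(s):=\big(\delta_x(s),\ t\,\delta_v(s),\ t^2q_v(s),\ t^3q_x(s)\big),\qquad0\le s\le t.
\]

{\sl Step 1: $|W(t)|\le C|\delta(t)|_t$.} Let $z_i=\gamma_i(t)$ and $r_i(w)=u(w,t)-u(z_i,t)-p_i(t)\cdot(w-z_i)$. The function $r_2-r_1$ is affine with gradient $q(t)$, and $r_1(z_1)=0$. Hence, by \eqref{twosided}, for every $h$,
\[
q(t)\cdot h=r_2(z_1+h)-r_1(z_1+h)-r_2(z_1)\le C_0t^{-3}\big(|h|_t^2+|\delta(t)|_t^2\big),
\]
with $C_0=C_0(M,T,N)$. The choice $h=\frac1{2C_0}\big(t^3q_x(t),\,t\,q_v(t)\big)$ gives
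\[
t^6|q_x(t)|^2+t^4|q_v(t)|^2\le4C_0^2\,|\delta(t)|_t^2.
\]

{\sl Step 2: $|W(0)|\le C|W(t)|$.} Let $e(s)=Df(\gamma_1(s),s)-Df(\gamma_2(s),s)$, so that $t|e|\le Ct|\delta|\le C|W|$. By \eqref{costate} and \eqref{EL},
\[
t\,W'=\big(t\,\delta_v,\ -t^2q_v,\ -t^3q_x-t^3e_v,\ -t^4e_x\big).
\]
Thus $|W'|\le(C/t)|W|$ on an interval of length $t$, and Gronwall's lemma gives $|W(0)|\le\exp(C)\,|W(t)|$.

Since $|\delta(0)|_t\le|W(0)|$, the two steps prove \eqref{key}.
\end{proof}

\subsection{The transported measure}

\begin{proof}[Proof of Theorem~\ref{thm:CE}]
Let $z\in\Omega$. By Lemma~\ref{lem:twosided} and \eqref{EL}, the curve $\gamma_z$ satisfies the equations in \eqref{flow} at every $s\in(0,T]$. By Lemma~\ref{lem:synth}, there is no other solution.

Fix $t\in(0,T]$ and let $S(x,v)=(x,tv)$, so that $|w|_t=|Sw|$. By Proposition~\ref{prop:key}, $\Phi_t$ is injective and $S\circ\Phi_t^{-1}\circ S^{-1}$ is $K$-Lipschitz on $S\Phi_t(\Omega)$ for the Euclidean norm. Therefore $|S\Phi_t^{-1}(E)|\le K^{2N}|SE|$ for every Borel set $E$. The map $S$ multiplies all volumes by $t^N$, and this factor cancels. Hence
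\[
m(t)(E)=m_0\big(\Phi_t^{-1}(E)\big)\le K^{2N}\|m_0\|_\infty|E|,
\]
which is the first bound in \eqref{mbounds}. By \eqref{EL}, there is $R$ as in the statement such that $|\gamma_z|+|\gamma_z'|\le R$ for $z\in\Omega\cap\supp m_0$. This gives the other two bounds.

Finally, let $\psi\in C_c^\infty(\R^{2N}\times(0,T))$. By Fubini's theorem and \eqref{flow},
\[
0=\int\!\!\int_0^T\frac{d}{dt}\psi(\gamma_z(t),t)\,dt\,dm_0(z)
=\int_0^T\!\!\int\big(\partial_t\psi+v\cdot D_x\psi-D_vu\cdot D_v\psi\big)\,dm(t)\,dt.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be given by Theorem~\ref{thm:CE}, and let $\cC$ be the set of $R$-Lipschitz curves $\overline m:[0,T]\to(\cP_1,\dist)$ such that $\supp\overline m(t)\subset\overline B_R$ for all $t$. This set is nonempty and convex, and it is compact for uniform convergence by the Arzel\`a--Ascoli theorem. Its metric comes from a norm, since $\dist$ is induced by the Kantorovich--Rubinstein norm on signed measures on $\overline B_R$.

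For $\overline m\in\cC$, the data
\[
\ell(z,t)=l(z)+F[\overline m(t)](z),\qquad g(z)=G[\overline m(T)](z)
\]
are continuous and satisfy \eqref{data}, by (H1) and (H2). Let $\cT(\overline m)$ be the corresponding curve $t\mapsto\Phi_t\#m_0$. By \eqref{mbounds}, $\cT$ maps $\cC$ into itself.

Suppose that $\overline m_n\to\overline m$ in $\cC$. By (H1), the associated data converge pointwise. For a.e.\ $z$, the optimal trajectories $\gamma_z^n$ and $\gamma_z$ from $(z,0)$ are all unique, and $\gamma_z^n\to\gamma_z$ uniformly by Lemma~\ref{lem:basic}-iii). For $z\in\supp m_0$ they stay in $\overline B_R$. By dominated convergence,
\[
\sup_{t\in[0,T]}\dist\big(\cT(\overline m_n)(t),\cT(\overline m)(t)\big)\le\int\|\gamma_z^n-\gamma_z\|_\infty\,dm_0(z)\longrightarrow0.
\]
Thus $\cT$ is a continuous map from a nonempty compact convex subset of a normed space into itself. By Schauder's theorem it has a fixed point $m$.

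Let $u$ be the value function associated with $m$. Proposition~\ref{prop:HJ} and Theorem~\ref{thm:CE} show that $(u,m)$ satisfies Definition~\ref{def:sol}, which is point 1. Point 2 follows from $m=\cT(m)$ and the first assertion of Theorem~\ref{thm:CE}.
\end{proof}

\section{Appendix}

It is also shown in \cite{AMMT} that the continuity equation has only one solution, so that the representation of $m$ is not special to the solution constructed. This was not needed above. For completeness we prove it too, again without the superposition principle. We perturb the cost, in the spirit of Gangbo's proof of the polar factorization \cite{G}.

\begin{proposition}\label{prop:uniq}
Let $u$ and $m$ be as in Section~\ref{sec:CE}. Let $\mu\in C([0,T];\cP_1)$ solve \eqref{MFG}-(ii) in the sense of distributions, with $\mu(0)=m_0$ and each $\mu(t)$ absolutely continuous. Then $\mu=m$.
\end{proposition}

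\begin{proof}
Put $b=(v,-D_vu)$, so that $|b|\le C_1(1+|z|)$ a.e.\ for some $C_1$. Since $\mu$ is continuous in time and absolutely continuous in space, mollifying the test function shows that
\begin{equation}\label{weak}
\int\psi(\cdot,t)\,d\mu(t)-\int\psi(\cdot,0)\,dm_0=\int_0^t\!\!\int(\partial_t\psi+b\cdot D\psi)\,d\mu(s)\,ds
\end{equation}
for every Lipschitz $\psi$ with compact support in $\R^{2N}\times[0,T]$. Take $\psi=\min\{1,(r-e^{-C_1t}(1+|z|))^+\}$, with $r$ so large that $\psi(\cdot,0)=1$ on $\supp m_0$. Then $\partial_t\psi+b\cdot D\psi\ge0$ a.e., so $\int\psi(\cdot,t)\,d\mu(t)\ge1$. Thus all the $\mu(t)$ are supported in one ball, and \eqref{weak} holds for every locally Lipschitz $\psi$.

Fix $\phi\in C_c^\infty(\R^{2N}\times(0,T))$. Let $u_n$ and $\gamma_z^n$ be the value function and the optimal trajectories for the data $(\ell+\phi/n,\,g)$, which satisfy \eqref{data} with a larger $M$. Put $w=u_n-u$. Locally Lipschitz viscosity solutions satisfy their equations a.e., so Proposition~\ref{prop:HJ} gives
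\[
\partial_tw+b\cdot Dw=\tfrac12|D_vw|^2-\phi/n\ge-\phi/n\quad\text{a.e.},\qquad w(\cdot,T)=0.
\]
On the other hand, $u(z,0)\le J_0(\gamma_z^n)$ means that $n\,w(z,0)\ge\int_0^T\phi(\gamma_z^n(t),t)\,dt$. Using \eqref{weak} with $\psi=w$, we get
\[
\int\!\!\int_0^T\phi(\gamma_z^n(t),t)\,dt\,dm_0(z)\le n\int w(\cdot,0)\,dm_0\le\int_0^T\!\!\int\phi\,d\mu(t)\,dt.
\]
By Lemma~\ref{lem:basic}-iii), the left-hand side tends to $\int_0^T\!\int\phi\,dm(t)\,dt$. The same inequality holds for $-\phi$, so $m(t)\,dt=\mu(t)\,dt$. Both curves being continuous, $\mu=m$.
\end{proof}

\begin{corollary}
Under {\rm(H)}, point 2 of Theorem~\ref{thm:main} holds for every solution $(u,m)$ of \eqref{MFG} such that $u/(1+|z|^2)$ is bounded.
\end{corollary}

\begin{proof}
By the comparison principle of Da Lio and Ley \cite[Theorem 2.1]{DLL}, problem \eqref{HJ} has at most one continuous viscosity solution with this growth. The value function associated with $m$ is such a solution, so it equals $u$. Theorem~\ref{thm:CE} and Proposition~\ref{prop:uniq} then apply.
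\end{proof}

\end{document}
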